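\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eqp}{\stackrel{\log}{=}}
\newcommand{\lep}{\stackrel{\log}{\le}}
\newcommand{\gep}{\stackrel{\log}{\ge}}
\newcommand{\pr}{\mathrm{Prob}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ten}{\mathrm{Ten}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Wy}{\mathrm{Wy}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

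\begin{document}

\title{Graphs with prescribed mixing and a classification of\\ common information profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which trade-offs can occur when one tries to materialize the mutual information of two strings $x$ and $y$. Consider the vectors $\big(I(w:x|y),\,I(w:y|x),\,I(x:y|w)\big)$ for all strings $w$. Their upward closure contains three trivial points on the coordinate axes. We prove that there is no other restriction: every upward closed set containing these points is realized by some pair, with an error of the order of a logarithm plus the complexity of the set. This yields a description of all possible Gray--Wyner and Wyner profiles, which was posed as an open problem by Romashchenko, Shen, and Zimand. Our pairs are typical edges of graphs with arbitrarily prescribed mixing behavior, built from correlated random $2$-lifts. As an application, we show that the optimal length of a secret key can be any monotone function of the numbers of bits sent by Alice and by Bob, subject only to the trivial boundary conditions. For Shannon entropy, convexity is the only additional restriction on the profile. This characterizes the closure of the family of Gray--Wyner regions of finite sources.
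\end{abstract}

\section{Introduction}

Two objects may have large mutual information and no common part. This was discovered by G\'acs and K\"orner~\cite{gk}, who measured the largest piece of data that can be extracted from each of them. Wyner~\cite{wyner} measured the smallest piece of data given which the two objects become independent. Gray and Wyner~\cite{gw} studied the entire trade-off between the length of a shared description and the lengths of two private ones.

All these questions make sense for Kolmogorov complexity. The failure of a string $w$ to materialize the mutual information of $x$ and $y$ is recorded by the vector
\[
\tau(x,y|w):=\big(I(w:x|y),\ I(w:y|x),\ I(x:y|w)\big).
\]
Following Prabhakaran and Prabhakaran~\cite{pp}, we call it the \emph{tension}. The \emph{tension profile} of $(x,y)$ is the upward closure of the set of these vectors, taken over all $w$. The Gray--Wyner profile and the Wyner profile are defined in the same way from the vectors $(C(w),C(x|w),C(y|w))$ and $(C(w),I(x:y|w))$.

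Much is known about particular pairs. Two overlapping pieces of a random string have the largest possible profile. Pairs with the smallest possible profile were constructed by Muchnik's method \cite{muchnik,cmrsv}, and also from random graphs \cite{razenshteyn}; see \cite[Chapter~11]{suv}. Bounds are known for strings at a given Hamming distance \cite{razenshteyn} and for incident lines and points \cite{muchnik,cmrsv,halving}. Caillat-Grenier, Romashchenko, and Zyavgarov~\cite{crz}, whose paper is our starting point, derived restrictions on the profile of a typical edge from two kinds of mixing properties of a graph. For Shannon entropy, Yu~\cite{yu} computed the regions of binary symmetric and Gaussian sources. Recently, Matveev and Romashchenko~\cite{mr} characterized the pairs with the maximal shape and proved that balanced expanders have nearly minimal shape.

These results leave the inverse question open: \emph{which sets are profiles?} Romashchenko, Shen, and Zimand ask for a description of all possible Gray--Wyner profiles, and of all Wyner and extended profiles, in \cite[Q7]{27open}. One could expect hidden laws here. If a pair admits several different partial materializations, it might be possible to combine them into a new one.

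\smallskip

We prove that no such laws exist. Write $A=C(x|y)$, $B=C(y|x)$, and $M=I(x:y)$. Taking for $w$ the string $x$, the string $y$, or the empty string, we see that the tension profile contains
\[
(A,0,0),\qquad (0,B,0),\qquad (0,0,M).
\]
Our main result (Theorem~\ref{th:profiles}) says that \emph{every upward closed subset of $\Rp^3$ containing these three points is the tension profile of some pair}. The precision is $O(\log n)$, where $n=A+B+M$, whenever the set has a description of logarithmic length. For arbitrary sets it is $O(n^{2/3})$, and a polynomial error is then unavoidable. Together with the elementary Proposition~\ref{p:necessary}, the theorem describes all possible tension profiles, Gray--Wyner profiles, and Wyner profiles. It is similar in spirit to the theorem of Vereshchagin and Vit\'anyi~\cite{vv} on the possible shapes of Kolmogorov's structure function.

The proof rests on a combinatorial statement (Theorem~\ref{th:graph}). We need a graph that can be cut into dense pieces in many prescribed ways and has no dense subgraphs beyond those forced by the prescription. A disjoint union of graphs with one decomposition each is useless, since \emph{every} edge must belong to a piece of \emph{every} prescribed kind. A uniformly random graph has no nontrivial dense pieces at all.

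We grow the graph by random $2$-lifts, a method used for expanders by Bilu and Linial~\cite{bl}. In our case the signs of the edges are strongly correlated, so that the prescribed pieces split at each step. As a result, a subgraph may depend on far fewer random bits than it has vertices, and the usual union bound fails. We replace the number of edges by the value of a certain flow. Outside a minimum cut, each random bit has bounded influence, and this restores the union bound.

\smallskip

\emph{Application.} In secret key agreement \cite{ac,maurer,rz}, Alice holds $x$, Bob holds $y$, and they use a public channel to obtain a common string independent of the transcript. The longest key has $M$ bits. It can be obtained if Alice sends $A$ bits or if Bob sends $B$ bits \cite{rz}. For some pairs even a short key needs this much communication \cite{rz,gr}. For points and polynomials, the communication for a key of maximal length cannot be shared between the parties \cite{crz}. For shorter keys from lines and points, the possibility of sharing depends on the field \cite{halving}.

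We determine all possible behaviors. For every nondecreasing function $\kappa(a,b)$ with values between $0$ and $M$ and with $\kappa(A,b)=\kappa(a,B)=M$, there are inputs for which $\kappa(a,b)$ is the optimal key length when Alice sends $a$ bits and Bob sends $b$ bits (Theorem~\ref{th:key}). This length is achieved with two simultaneous deterministic messages. No interactive protocol with private and public randomness does better.

\smallskip

\emph{Random variables.} The same graphs work in Shannon's framework. For a random edge, the result on secret keys holds with logarithmic precision for every $\kappa$, even against protocols that succeed with small probability (Theorem~\ref{th:key-shannon}). The tension region of two random variables is always convex. We prove that every convex upward closed set containing the three trivial points is a limit of tension regions (Theorem~\ref{th:shannon}), and we obtain the corresponding description of Gray--Wyner rate regions.

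\smallskip

Our graphs are obtained by the probabilistic method, and we have no efficient deterministic construction of them. We do not address the other part of \cite[Q7]{27open}, which asks for the profiles of specific algebraic examples. The extended profile has a fourth coordinate $C(w|x,y)$. We determine it for our pairs, but we do not classify its behavior for arbitrary pairs (see Remark~\ref{rem:extended}).

Section~\ref{s:prelim} defines the profiles and establishes the necessary conditions. The graphs are constructed in Section~\ref{s:graphs}, and the profiles of their edges are computed in Section~\ref{s:profiles}. Section~\ref{s:key} treats secret key agreement, and Section~\ref{s:shannon} treats random variables. Two auxiliary lemmas are proven in the appendices.

\subsection{Notation}

\begin{itemize}
\item Logarithms are binary. Vectors are compared coordinatewise, and $\one=(1,1,1)$. A set $T$ is \emph{upward closed} if $p\in T$ and $p'\ge p$ imply $p'\in T$.
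\item $U\approx_\delta V$ means that the Hausdorff distance between the sets $U$ and $V$ is $O(\delta)$.
\item In a bipartite graph $G=(L,R;E)$, the number of edges between $L'\subset L$ and $R'\subset R$ is $e(L',R')$.
\item For a nonnegative function $f$ on a finite set, $f(U)$ is the sum of its values on $U$, and $\|f\|$ is the sum of all its values.
\item $C(\cdot|\cdot)$ is plain Kolmogorov complexity, and $I(s:t|w):=C(t|w)-C(t|s,w)$. For strings of length $O(n)$, the chain rule conditional on $w$ holds with error $O(\log n)$, however long $w$ is; see \cite{suv}.
\item The symbols $\lep$, $\gep$, $\eqp$ denote relations that hold up to $O(\log n)$.
\end{itemize}

\section{Preliminaries}
\label{s:prelim}

Unless stated otherwise, $A,B,M$ are nonnegative integers and $n=A+B+M\ge2$.

\begin{definition}
A set $T\subset\Rp^3$ is \emph{admissible} for $(A,B,M)$ if it is closed, upward closed, and contains $(A,0,0)$, $(0,B,0)$, and $(0,0,M)$. A \emph{staircase} is a function
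\[
\kappa:\{0,\dots,A\}\times\{0,\dots,B\}\to\{0,\dots,M\}
\]
that is nondecreasing in both arguments and equals $M$ whenever $a=A$ or $b=B$. We denote by $T_\kappa$ the upward closure of the points $(a,b,M-\kappa(a,b))$. The staircase of an admissible set $T$ is
\[
\kappa(a,b):=\max\{k\in\{0,\dots,M\}:\ (a,b,M-k)\in T\}.
\]
\end{definition}

Every staircase $\kappa$ is the staircase of the admissible set $T_\kappa$.

\begin{lemma}\label{l:staircase}
Let $\kappa$ be the staircase of an admissible set $T$.

\noindent (i) We have $T_\kappa\subset T$ and $T+\one\subset T_\kappa$.

\noindent (ii) If $p\in\Rp^3\setminus T$, then there are integers $0\le a<A$ and $0\le b<B$ such that $p\le(a,b,M-\kappa(a,b))+\one$.
\end{lemma}
\begin{proof}
Both $T$ and $T_\kappa$ contain all points $p\ge 0$ with $p_1\ge A$, or $p_2\ge B$, or $p_3\ge M$. For (i), round the coordinates of any other point of $T$ upwards. For (ii), take $a=\lfloor p_1\rfloor$ and $b=\lfloor p_2\rfloor$. The point $p$ does not dominate $(a,b,M-\kappa(a,b))\in T$, so $p_3<M-\kappa(a,b)$.
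\end{proof}

\begin{example}
The staircase $\kappa\equiv M$ gives $T_\kappa=\Rp^3$, which corresponds to fully extractable mutual information. The staircase that vanishes for all $a<A$, $b<B$ gives the smallest admissible set, which corresponds to the worst-case pairs of \cite{cmrsv,razenshteyn}.
\end{example}

\begin{definition}
Let $\delta\ge\log n$. A pair $(x,y)$ of strings of length $O(n)$ has \emph{type $(A,B,M)$ with precision $\delta$} if $C(x|y)$, $C(y|x)$, $I(x:y)$ are equal to $A$, $B$, $M$ up to $O(\delta)$. Its \emph{tension}, \emph{Gray--Wyner}, and \emph{Wyner profiles} are
\begin{align*}
\Ten(x,y)&:=\{p\in\Rp^3:\ p\ge\tau(x,y|w)\text{ for some }w\},\\
\GW(x,y)&:=\{r\in\Rp^3:\ r\ge(C(w),C(x|w),C(y|w))\text{ for some }w\},\\
\Wy(x,y)&:=\{r\in\Rp^2:\ r\ge(C(w),I(x:y|w))\text{ for some }w\}.
\end{align*}
\end{definition}

In the last two definitions we may assume, at a cost of $O(\log n)$, that $w$ has length $O(n)$. Indeed, $w$ can be replaced by its shortest program, and there is no reason to use a string more complex than $(x,y)$.

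The profiles are related by the affine map
\[
\Lambda(r_0,r_1,r_2):=(r_0+r_2-B-M,\ \ r_0+r_1-A-M,\ \ r_0+r_1+r_2-n),
\]
which appears for Shannon entropy in \cite[Theorem~4.3]{pp}. Let $w$ have length $\mathrm{poly}(n)$, and let $\tau=\tau(x,y|w)$. Up to $O(\delta)$, the chain rule gives
\begin{align}
\Lambda\big(C(w),C(x|w),C(y|w)\big)&=\tau+C(w|x,y)\cdot\one,\label{eq:lambda}\\
C(w)&=\tau_1+\tau_2+M-\tau_3+C(w|x,y).\label{eq:cw}
\end{align}
Accordingly, we associate three sets with an admissible set $T$:
\begin{align*}
\GW[T]&:=\{r\in\Rp^3:\ \Lambda(r)\in T\},\\
\Wy[T]&:=\text{the upward closure of }\{(a+b+M-c,\ c):\ (a,b,c)\in T,\ c\le M\},\\
\Ext[T]&:=\{(a,b,c)\in T:\ a\le A,\ b\le B,\ c\le M+\min\{a,b\}\}.
\end{align*}
For the rest of this section, $(x,y)$ is any pair of type $(A,B,M)$ with precision $\delta$.

\begin{lemma}\label{l:moving}
(i) If $r$ is within $O(\delta)$ of $\GW(x,y)$, then so is every $r'\in\Rp^3$ with $\Lambda(r')\ge\Lambda(r)$.

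\noindent (ii) If $(r,c)$ is within $O(\delta)$ of $\Wy(x,y)$, then so is $(r-i,c+i)$ for every $0\le i\le r$.
\end{lemma}
\begin{proof}
(i) After adding $O(\delta)\cdot\one$ to $r'$, we may assume that $r_0,r_1,r_2=O(n)$ are the lengths of a shared description and two private descriptions. If $r_0'\le r_0$, remove $r_0-r_0'$ bits from the shared description and append them to both private ones. The first two coordinates of $\Lambda(r')\ge\Lambda(r)$ show that the new lengths are at most $r'$. If $r_0'>r_0$, move $\max\{0,r_i-r_i'\}$ bits from the $i$th private description to the shared one, for $i=1,2$. The three coordinates of $\Lambda(r')\ge\Lambda(r)$ show that at most $r_0'-r_0$ bits are moved.

(ii) Delete $i$ bits (or all bits, if there are fewer) from a shortest program for $w$. The result $w'$ satisfies $I(x:y|w')\lep I(x:y|w)+i$.
\end{proof}

\begin{proposition}\label{p:necessary}
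There are admissible sets $T,T',T''$ such that
\[
\Ten(x,y)\approx_\delta T,\qquad \GW(x,y)\approx_\delta\GW[T'],\qquad \Wy(x,y)\approx_\delta\Wy[T''].
\]
\end{proposition}
\begin{proof}
We use three trivial witnesses: $x$, $y$, and the empty string. Up to $O(\delta)$, their tensions are $(A,0,0)$, $(0,B,0)$, $(0,0,M)$, and $C(w|x,y)=0$ for each of them. So we can take for $T$ the smallest admissible set containing $\Ten(x,y)$.

Let $T'$ be the smallest admissible set containing $\Lambda(\GW(x,y))\cap\Rp^3$. If $r\in\GW(x,y)$, then by \eqref{eq:lambda} adding $O(\delta)\cdot\one$ to $r$ makes $\Lambda(r)$ nonnegative, and so puts $r$ in $\GW[T']$. The reverse inclusion follows from Lemma~\ref{l:moving}(i) and the trivial witnesses.

Let $T''$ be the smallest admissible set containing all $(a,b,c)\in\Rp^3$ with $c\le M$ and $(a+b+M-c,c)\in\Wy(x,y)$. Take $(r,c)\in\Wy(x,y)$. If $c\ge M$, this point dominates $(0,M)\in\Wy[T'']$. Otherwise $(\max\{r,M-c\},c)\in\Wy[T'']$, and $r\ge M-c-O(\delta)$ by \eqref{eq:cw}. The reverse inclusion follows from Lemma~\ref{l:moving}(ii) and the trivial witnesses.
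\end{proof}

The next lemma shows that taking the upward closure of the tensions loses nothing.

\begin{lemma}\label{l:adjust}
Let $w$ have length $\mathrm{poly}(n)$. Let $(a,b,c)\in\Rp^3$ dominate $\tau(x,y|w)$ up to $O(\delta)$, and suppose that $a\le A$, $b\le B$, and $c\le M+\min\{a,b\}$. Then there is a $w'$ of length $\mathrm{poly}(n)$ such that $\tau(x,y|w')=(a,b,c)$ and $C(w'|x,y)=C(w|x,y)$, both up to $O(\delta)$.
\end{lemma}

\noindent The proof is a standard use of Muchnik's fingerprints and is given in Appendix~\ref{a:adjust}.

\begin{definition}
Let $G=(L,R;E)$ be a bipartite graph and let $\sigma:E\to\{0,1\}$. The \emph{$2$-lift of $G$ by $\sigma$} has the parts $L\times\{0,1\}$ and $R\times\{0,1\}$. The vertices $(x,s)$ and $(y,t)$ are adjacent if $(x,y)\in E$ and $s\oplus t=\sigma(x,y)$.
\end{definition}

\section{From monotone functions to mixing properties}
\label{s:graphs}

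Our graph will have the parts $L=\{0,1\}^A\times\{0,1\}^M$ and $R=\{0,1\}^B\times\{0,1\}^M$. We call the first component of a vertex its \emph{label}. For $\mu\in\{0,1\}^a$ and $\nu\in\{0,1\}^b$, take the left vertices whose labels begin with $\mu$ and the right vertices whose labels begin with $\nu$. The subgraph that they induce is an \emph{$(a,b)$-block}. For fixed $(a,b)$, the blocks partition the edges.

\begin{theorem}\label{th:graph}
For every staircase $\kappa$ there is a graph $G=(L,R;E)$ in which every vertex has exactly one neighbor with each label of the opposite side, and such that the following holds for all $0\le a\le A$ and $0\le b\le B$, with $k=\kappa(a,b)$.

\noindent (i) Each side of each $(a,b)$-block can be split into $2^k$ classes of equal size, indexed by $z\in\{0,1\}^k$, so that every edge of the block joins two classes with the same index.

\noindent (ii) For all $L'\subset L$ and $R'\subset R$,
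\begin{equation}\label{eq:mixing}
e(L',R')\le 21\cdot2^{k-M}\,|L'|\,|R'|+250\,n^5\big(2^{B-b}|L'|+2^{A-a}|R'|\big).
\end{equation}
\end{theorem}

The graph has $2^n$ edges and density $2^{-M}$. Part~(i) cuts it into pieces with degrees $2^{B-b}$ and $2^{A-a}$ and with density $2^{k-M}$. Part~(ii) says that a subgraph whose two average degrees exceed these values by a polynomial factor has density $O(2^{k-M})$.

\subsection{Lifts that split the prescribed blocks}

We build graphs $G_0,G_1,\dots,G_M=G$. The graph $G_0$ is the complete bipartite graph on $\{0,1\}^A$ and $\{0,1\}^B$, and $G_j$ is a $2$-lift of $G_{j-1}$. Labels are inherited, so in each $G_j$ every vertex has exactly one neighbor with each label. We maintain the following property.

\begin{itemize}
\item[$(P_j)$] For each $p=(a,b)$ with $\kappa(p)\ge j$, every $p$-block of $G_j$ is a disjoint union of $2^j$ complete bipartite graphs with sides of sizes $2^{A-a}$ and $2^{B-b}$.
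\end{itemize}

We call these complete bipartite graphs the \emph{$p$-cells} of $G_j$. For fixed $p$ they partition the edges. Property $(P_0)$ is obvious. Suppose that $G_{j-1}$ satisfies $(P_{j-1})$, and let
\[
\partial_j:=\{(a,b):\ 1\le a\le A,\ 1\le b\le B,\ \kappa(a-1,b-1)<j\le\kappa(a,b)\}.
\]
For each $p\in\partial_j$ and each $p$-cell $Q$ of $G_{j-1}$, choose a bit $\xi(p,Q)$. Let $G_j$ be the lift of $G_{j-1}$ by
\begin{equation}\label{eq:sign}
\sigma(x,y):=\bigoplus_{p\in\partial_j}\xi\big(p,\ \text{the $p$-cell containing the edge }(x,y)\big).
\end{equation}

\begin{lemma}\label{l:split}
For every choice of the bits $\xi(p,Q)$, the graph $G_j$ satisfies $(P_j)$.
\end{lemma}
\begin{proof}
Let $\kappa(a',b')\ge j$, and let $Q'$ be an $(a',b')$-cell of $G_{j-1}$. We show that $Q'$ lifts to two disjoint copies of itself.

Take $p=(a,b)\in\partial_j$. Since $\kappa(a-1,b-1)<\kappa(a',b')$, monotonicity gives $a'\ge a$ or $b'\ge b$. Suppose that $a'\ge a$. Then all left labels in $Q'$ have the same first $a$ bits. Two edges of $Q'$ with a common right end therefore lie in the same $p$-block. Having a common vertex, they lie in the same $p$-cell. So on $Q'$ the term of \eqref{eq:sign} indexed by $p$ depends only on $y$. Symmetrically, if $b'\ge b$, this term depends only on $x$.

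Hence $\sigma(x,y)=\varphi(x)\oplus\psi(y)$ on $Q'$ for some functions $\varphi$ and $\psi$. Two vertices $(x,s)$ and $(y,t)$ lying over $Q'$ are adjacent exactly when $s\oplus\varphi(x)=t\oplus\psi(y)$. The two values of this bit give the two copies.
\end{proof}

\subsection{Mixing as a bound on flows}

Consider a bipartite graph $G=(L,R;E)$ whose vertices are colored. For a vertex $v$ and a color, the edges at $v$ whose other end has this color form a \emph{fan} with \emph{center} $v$. Every edge belongs to one fan centered on the left and one centered on the right.

\begin{definition}
Let $f:L\to\Rp$ and $h:R\to\Rp$ be weights. A \emph{flow} is a function $F:E\to\Rp$ such that $F(x,y)\le f(x)h(y)$ for every edge, and the sum of $F$ over every fan is at most the weight of its center. Let $\Phi_G(f,h)$ be the maximum of $\|F\|$ over all flows. The colored graph $G$ is \emph{$(\rho,\Delta)$-sparse} if for all $f$ and $h$
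\begin{equation}\label{eq:sparse}
\Phi_G(f,h)\le\rho\,\|f\|\,\|h\|+\Delta\,(\|f\|+\|h\|).
\end{equation}
\end{definition}

Every colored graph is $(1,0)$-sparse. Define the \emph{cost} of a collection of fans as the sum of the weights of their centers (one term for each fan), plus the sum of $f(x)h(y)$ over all edges not covered by the collection. Then
\begin{equation}\label{eq:mincut}
\Phi_G(f,h)=\text{the minimum cost of a collection of fans}.
\end{equation}
This is the max-flow min-cut theorem for the following network. The source is joined to each left fan, and each right fan is joined to the sink, with capacity equal to the weight of the center. Each edge $(x,y)$ gives an arc of capacity $f(x)h(y)$ from its left fan to its right fan.

From now on $\eps:=1/n$ and $\gamma:=(1+\eps)^3$. We call weights \emph{discrete} if all their values are multiples of $\eps^2$.

\begin{lemma}\label{l:rounding}
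If \eqref{eq:sparse} holds for all discrete weights, then $G$ is $\big((1+\eps)^2\rho,\ (1+\eps)^2\Delta\big)$-sparse.
\end{lemma}

\noindent The proof, by random rounding, is in Appendix~\ref{a:rounding}. The next lemma is the main step of the argument. Its bound does not depend on the sizes of the cells, although each cell receives only one random bit.

\begin{lemma}\label{l:lift}
Let $G$ be a $(\rho,\Delta)$-sparse colored graph with at most $2^n$ vertices. Suppose that its edges are partitioned into complete bipartite graphs, called cells, and that each side of each cell is monochromatic. Fix any $\sigma_0:E\to\{0,1\}$, and give each cell $Q$ an independent uniform bit $\xi(Q)$. Let $\hat G$ be the lift of $G$ by the function $\sigma$ equal to $\sigma_0\oplus\xi(Q)$ on $Q$, with colors inherited from $G$. Then, with probability at least $1-2\cdot4^{-n}$,
\[
\hat G\text{ is }\big(\gamma\rho/2,\ \gamma(\Delta+12n^4)\big)\text{-sparse}.
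\]
\end{lemma}
\begin{proof}
Fix discrete weights $f,h$ on the vertices of $\hat G$, not both identically zero. Then $m:=n^2(\|f\|+\|h\|)$ is a positive integer. Define weights on $G$ by
\[
\bar f(x):=\frac{f(x,0)+f(x,1)}2,\qquad \bar h(y):=\frac{h(y,0)+h(y,1)}2 .
\]
Choose a collection $\mathcal C$ of fans in $G$ of minimum cost for $(\bar f,\bar h)$. This choice does not depend on $\xi$.

\smallskip\noindent
\emph{Observation 1: the uncovered part of each cell is light.} All edges of a cell $Q$ at a given vertex belong to one fan centered at this vertex. Hence the edges of $Q$ not covered by $\mathcal C$ form a product $U_Q\times V_Q$. We claim that
\begin{equation}\label{eq:light}
\bar f(U_Q)\,\bar h(V_Q)\le1.
\end{equation}
We may assume that the product is positive. For each $x\in U_Q$, add to $\mathcal C$ the fan centered at $x$ that meets $Q$. This adds $\bar f(U_Q)$ to the cost and removes at least $\bar f(U_Q)\bar h(V_Q)$ from it. By minimality, $\bar h(V_Q)\le1$. Symmetrically, $\bar f(U_Q)\le1$.

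\smallskip\noindent
\emph{Observation 2: the expected cost in the lift.} Let $\hat{\mathcal C}$ consist of the two lifts of each fan in $\mathcal C$. The total weight of their centers for $(f,h)$ is twice that of $\mathcal C$ for $(\bar f,\bar h)$. The uncovered edges lying over $Q$ contribute to the cost of $\hat{\mathcal C}$ the amount
\[
Z_Q=\sum_{(x,y)\in U_Q\times V_Q}\ \sum_{s\in\{0,1\}}f(x,s)\,h\big(y,s\oplus\sigma(x,y)\big).
\]
This amount depends only on $\xi(Q)$, and its two possible values add up to $4\bar f(U_Q)\bar h(V_Q)$. So the variables $Z_Q$ are independent, $\Ex Z_Q=2\bar f(U_Q)\bar h(V_Q)$, and $0\le Z_Q\le4$ by \eqref{eq:light}. By \eqref{eq:mincut}, the expected cost of $\hat{\mathcal C}$ is
\[
2\,\Phi_G(\bar f,\bar h)\le\frac\rho2\,\|f\|\,\|h\|+\Delta\,(\|f\|+\|h\|).
\]

\smallskip\noindent
\emph{Observation 3: concentration.} Let $Z=\sum_QZ_Q$. For $0\le u\le 1$ we have $e^{\eps u}\le1+\eps(1+\eps)u$. Therefore $\Ex\, e^{\eps Z/4}\le e^{\eps(1+\eps)\Ex Z/4}$, and Markov's inequality gives
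\[
\pr\big[Z>(1+\eps)\Ex Z+12n^2m\big]\le e^{-3nm}.
\]
Outside this event, \eqref{eq:mincut} for $\hat G$ gives
\begin{equation}\label{eq:discrete}
\Phi_{\hat G}(f,h)\le(1+\eps)\frac\rho2\,\|f\|\,\|h\|+\big((1+\eps)\Delta+12n^4\big)(\|f\|+\|h\|).
\end{equation}

\smallskip
A pair of discrete weights with a given $m$ is specified by a list of $m$ vertices of $\hat G$. So the probability that \eqref{eq:discrete} fails for some discrete weights is at most
\[
\sum_{m\ge1}2^{(n+1)m}e^{-3nm}\le\sum_{m\ge1}4^{-nm}\le2\cdot4^{-n}.
\]
It remains to apply Lemma~\ref{l:rounding} to $\hat G$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:graph}}
\label{s:proof-graph}

For $a<A$ and $b<B$, the \emph{$(a,b)$-coloring} gives a left vertex the first $a+1$ bits of its label as its color, and a right vertex the first $b+1$ bits of its label. We choose the lifts one after another so that, in addition to $(P_j)$, the following holds.

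\begin{itemize}
\item[$(S_j)$] For all $a<A$ and $b<B$ such that $i:=j-\kappa(a,b)\ge0$, the graph $G_j$ with the $(a,b)$-coloring is $(\gamma^i2^{-i},\ 12\,i\,\gamma^in^4)$-sparse.
\end{itemize}

For $i=0$ the claim is trivial; in particular, $(S_0)$ holds. Suppose that $G_{j-1}$ has been constructed. Choose all bits $\xi(p,Q)$ in \eqref{eq:sign} independently and uniformly, and fix $(a,b)$ with $\kappa(a,b)<j$.

The diagonal $(a+d,b+d)$, $d=1,2,\dots$, reaches the boundary of the grid, where $\kappa=M\ge j$. Let $p$ be its first point with $\kappa(p)\ge j$. Then $p\in\partial_j$ and $p\ge(a+1,b+1)$. Hence the sides of the $p$-cells of $G_{j-1}$ are monochromatic in the $(a,b)$-coloring. Condition on all bits $\xi(p',\cdot)$ with $p'\ne p$. We are now in the setting of Lemma~\ref{l:lift}, so the claim of $(S_j)$ for this $(a,b)$ fails with probability at most $2\cdot4^{-n}$. There are at most $AB\le n^2/4$ pairs $(a,b)$, so some choice of the bits gives $(S_j)$. By Lemma~\ref{l:split} it also gives $(P_j)$.

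Let $G=G_M$. Since $\gamma^n\le e^3<20.1$, for all $a<A$ and $b<B$ we obtain that
\begin{equation}\label{eq:final-sparse}
G\text{ with the $(a,b)$-coloring is }\big(21\cdot2^{\kappa(a,b)-M},\ 250\,n^5\big)\text{-sparse}.
\end{equation}

To prove (i), project $G$ onto $G_k$ by deleting the last $M-k$ bits of each vertex. By $(P_k)$, each $(a,b)$-block of $G_k$ consists of $2^k$ disjoint cells. Their preimages are the required classes.

If $a=A$ or $b=B$, then $k=M$ and (ii) is trivial. Otherwise, let $f$ equal $2^{a-A}$ on $L'$, let $h$ equal $2^{b-B}$ on $R'$, and let both vanish elsewhere. A left fan has $2^{B-b-1}$ edges and a right fan has $2^{A-a-1}$ edges, so $F(x,y)=f(x)h(y)$ is a flow. Its value is $2^{a+b-A-B}e(L',R')$. Substituting this into \eqref{eq:final-sparse} gives \eqref{eq:mixing}. \qed

\section{All admissible profiles are realized by typical edges}
\label{s:profiles}

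Let $T$ be an admissible set, let $\kappa$ be its staircase, and put
\[
\delta:=\log n+C(\kappa).
\]
The properties in Theorem~\ref{th:graph} are decidable. Take the first graph $G$ that has them, together with the partitions in part~(i). This object has complexity $O(\delta)$. We call an edge $(x,y)$ \emph{typical} if $C(x,y)\ge n-\delta$. All but a fraction $1/n$ of the edges are typical. Up to $O(\delta)$, every edge satisfies $C(x)\le A+M$, $C(y)\le B+M$, $C(x|y)\le A$, and $C(y|x)\le B$. By the chain rule, a typical edge has type $(A,B,M)$ with precision $\delta$.

\begin{theorem}\label{th:profiles}
For every admissible set $T$ and every typical edge $(x,y)$ of the corresponding graph, the following holds.

\noindent (i) $\Ten(x,y)\approx_\delta T$.

\noindent (ii) $\GW(x,y)\approx_\delta\GW[T]$ and $\Wy(x,y)\approx_\delta\Wy[T]$.

\noindent (iii) Every vector $\tau(x,y|w)$ is within $O(\delta)$ of $\Ext[T]$. Conversely, for all $p\in\Ext[T]$ and $0\le d\le\mathrm{poly}(n)$ there is a $w$ such that $\tau(x,y|w)=p$ and $C(w|x,y)=d$, both up to $O(\delta)$.
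\end{theorem}

\begin{proof}
(i) \emph{Every witness is accounted for by $T$.} Fix any string $w$, and let $\tau=\tau(x,y|w)$. We use the standard passage from complexities to subgraphs, as in \cite[Lemmas~2 and~3]{crz}. Let
\[
L_w=\{x'\in L:\ C(x'|w)\le C(x|w)\},\qquad R_w=\{y'\in R:\ C(y'|w)\le C(y|w)\}.
\]
Then $|L_w|<2^{C(x|w)+1}$ and $|R_w|<2^{C(y|w)+1}$. Given $w$ and $O(\delta)$ further bits, we can enumerate the edges between these sets. Hence $C(x,y|w)\le\log e(L_w,R_w)+O(\delta)$.

For any $(a,b)$, apply \eqref{eq:mixing} to $L_w$ and $R_w$ and consider the largest of its three terms. Up to $O(\delta)$, we obtain
\[
C(x,y|w)\le C(x|w)+C(y|w)+\kappa(a,b)-M,\quad\text{or}\quad C(y|x,w)\le B-b,\quad\text{or}\quad C(x|y,w)\le A-a.
\]
In other words,
\begin{equation}\label{eq:trichotomy}
\tau_3\ge M-\kappa(a,b)-O(\delta),\quad\text{or}\quad\tau_2\ge b-O(\delta),\quad\text{or}\quad\tau_1\ge a-O(\delta).
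\end{equation}
Let $s$ be a sufficiently large constant multiple of $\delta$, so that in particular $\tau+s\one\ge0$. If $\tau+s\one\notin T$, then Lemma~\ref{l:staircase}(ii) gives a pair $(a,b)$ that violates \eqref{eq:trichotomy}. Therefore
\begin{equation}\label{eq:upper}
\tau(x,y|w)+s\one\in T\quad\text{for every }w.
\end{equation}

\emph{Every point of $T$ has a witness.} Fix $(a,b)$ and let $k=\kappa(a,b)$. Put $w_{a,b}:=(\mu,\nu,z)$, where $(\mu,\nu)$ specifies the $(a,b)$-block containing $(x,y)$, and $z$ is the common index of the classes of $x$ and $y$. Up to $O(\delta)$,
\begin{equation}\label{eq:witness}
\big(C(w_{a,b}),\,C(x|w_{a,b}),\,C(y|w_{a,b})\big)\le(a+b+k,\ A-a+M-k,\ B-b+M-k),
\end{equation}
and $C(w_{a,b}|x,y)=0$. The map $\Lambda$ is monotone and sends the right-hand side to $(a,b,M-k)$. By \eqref{eq:lambda}, the tension of $w_{a,b}$ is at most $(a,b,M-k)+O(\delta)\cdot\one$. Together with Lemma~\ref{l:staircase}(i), this proves (i).

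\smallskip
(ii) By \eqref{eq:lambda} and \eqref{eq:upper}, every point of $\GW(x,y)$ lands in $\GW[T]$ after we add $O(\delta)\cdot\one$. Conversely, if $r\in\GW[T]$, then $\Lambda(r+\one)\ge(a,b,M-\kappa(a,b))$ for some $(a,b)$, and we apply Lemma~\ref{l:moving}(i) to \eqref{eq:witness}.

For the Wyner profile, take a $w$ of length $O(n)$ with tension $\tau$. If $\tau_3+s\le M$, then \eqref{eq:cw} and \eqref{eq:upper} show that $(C(w),\tau_3)$ is within $O(\delta)$ of $\Wy[T]$. Otherwise the same follows from $(0,M)\in\Wy[T]$. Conversely, let $(a',b',c)\in T$ with $c\le M$. Choose $(a,b)$ with $(a,b,M-k)\le(a',b',c)+\one$, where $k=\kappa(a,b)$. The string $w_{a,b}$ witnesses the point $(a+b+k,\,M-k)$. By Lemma~\ref{l:moving}(ii) with $i=\max\{0,c-M+k\}$, the point $(a'+b'+M-c,\,c)$ is within $O(\delta)$ of $\Wy(x,y)$.

\smallskip
(iii) Up to $O(\delta)$, every tension satisfies $\tau_1\le A$, $\tau_2\le B$, and $\tau_3\le M+\min\{\tau_1,\tau_2\}$. The last inequality expresses $C(x|w)\le C(x)$ and $C(y|w)\le C(y)$. So $\tau$ is within $O(\delta)$ of the point
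\[
a=\min\{\tau_1+s,A\},\qquad b=\min\{\tau_2+s,B\},\qquad c=\min\big\{\tau_3+s,\ M+\min\{a,b\}\big\}.
\]
This point equals $\tau+s\one$ or dominates one of the three trivial points. In both cases it belongs to $\Ext[T]$. For the converse, apply Lemma~\ref{l:adjust} to a suitable $w_{a,b}$, and then append $d$ bits that are random conditional on everything else.
\end{proof}

Thus the necessary conditions of Proposition~\ref{p:necessary} are also sufficient.

\begin{remark}[precision]
We have $\delta=O(\log n)$ whenever $\kappa$ is computable from $O(\log n)$ bits. This covers all unions of a bounded number of orthants, and all integer dilations of a fixed admissible set defined by polynomial inequalities with rational coefficients. For an arbitrary $T$, the same proof gives precision $O(\log n)$ for complexities conditional on $\kappa$.

Without this condition, every $T$ is realized with precision $O(n^{2/3})$. Indeed, replace $T$ by the smallest admissible set containing $T\cap(g\mathbb Z)^3$. This moves $T$ by at most $g$. The new staircase is described by $O(n/g)$ monotone lattice paths of length $O(n/g)$, so it has complexity $O(n^2/g^2+\log n)$. Now take $g=\lceil n^{2/3}\rceil$.

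An error $\Omega(\sqrt n)$ is unavoidable for some $T$. For $A=B=M$, consider the points $g\cdot(i,j,l)$ with nonnegative integers $i,j,l$ such that $i+j+l=\lfloor M/g\rfloor-1$. Their subsets generate $2^{\Omega(n^2/g^2)}$ admissible sets at pairwise distance at least $g$, whereas there are only $2^{O(n)}$ pairs of strings of length $O(n)$.
\end{remark}

\begin{remark}[Wyner profiles]
The boundary of $\Wy[T]$ is the curve $r=M-c+\phi(c)$, where $\phi(c)=\min\{a+b:(a,b,c)\in T\}$. Up to rounding, $\phi$ is an arbitrary nonincreasing function on $[0,M]$ with $\phi(0)\le\min\{A,B\}$ and $\phi(M)=0$. In particular, the Wyner profile does not determine the Gray--Wyner profile, which answers one of the questions in \cite[Q8]{27open}. For an example, let $A=B=M=3m$ and compare the smallest admissible sets containing $(m,m,0)$ and $(2m,0,0)$, respectively.
\end{remark}

\begin{remark}[extended profiles]\label{rem:extended}
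Part~(iii) lists all complexity profiles of triples $(x,y,w)$ for our pairs. For an arbitrary pair, Lemma~\ref{l:adjust} shows that the exact tensions of witnesses of polynomial length obey the same closure rule as $\Ext[T]$. We make no claim about the values of $C(w|x,y)$ that accompany these tensions for an arbitrary pair. This is why Proposition~\ref{p:necessary} allows three different admissible sets.
\end{remark}

\section{Application: All trade-offs between communication and key length}
\label{s:key}

We use the model of \cite{rz,gr,crz}. Alice has $x$ and private coins $r_A$, Bob has $y$ and private coins $r_B$, and there are public coins $r$. They follow a computable protocol with a description of length $O(\log n)$, using any number of rounds. All strings have length $\mathrm{poly}(n)$. A run with transcript $t$ produces a \emph{secret key} $z$ if both parties output $z$ and $C(z|t,r)\gep|z|$. The coins are \emph{typical} if $C(r,r_A,r_B|x,y)\gep|r|+|r_A|+|r_B|$. This holds with probability $1-1/\mathrm{poly}(n)$.

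\begin{lemma}[\cite{rz}; see also {\cite[Lemma~5]{crz}}]\label{l:transcript}
If $t$ is the transcript of a deterministic protocol on inputs $\bar x$ and $\bar y$, then $I(\bar x:\bar y|t)\lep I(\bar x:\bar y)$. The same holds conditional on a string known to both parties.
\end{lemma}

We extend every staircase by setting $\kappa(a,b)=M$ when $a>A$ or $b>B$.

\begin{theorem}\label{th:key}
Let $\kappa$ be a staircase of complexity $O(\log n)$, and let $(x,y)$ be a typical edge of the corresponding graph.

\noindent (i) For all $a\le A$ and $b\le B$, there is a deterministic protocol with two simultaneous messages, of $a$ bits from Alice and $b$ bits from Bob, that produces a secret key of length $\kappa(a,b)$.

\noindent (ii) Suppose that in a run of any protocol with typical coins, Alice sends at most $a$ bits, Bob sends at most $b$ bits, and they obtain a secret key $z$. Then
\[
|z|\le\kappa(a+s,\ b+s)+s\qquad\text{for some }s=O(\log n).
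\]
\end{theorem}
\begin{proof}
(i) Alice sends the first $a$ bits $\mu$ of her label, and Bob sends the first $b$ bits $\nu$ of his. Both now know the block, and each outputs the index $z$ of the class of their own vertex. The outputs agree by Theorem~\ref{th:graph}(i). Exactly $2^{n-a-b-k}$ edges lead to a given triple $(\mu,\nu,z)$, where $k=\kappa(a,b)$. Hence
\[
n\lep C(x,y)\lep a+b+C(z|\mu,\nu)+(n-a-b-k),
\]
that is, $C(z|\mu,\nu)\gep k$.

(ii) As in \cite{rz,crz}, we regard the transcript together with the key as an attempt to materialize the mutual information. Put $w=(r,t,z)$, $\bar x=(x,r_A)$, and $\bar y=(y,r_B)$. The coins are typical, so $C(x|y)\eqp C(x|\bar y,r)$. Bob can compute $t$ and $z$ from the bits sent by Alice. Therefore
\[
I(w:x|y)\lep C(x|\bar y,r)-C(x|\bar y,r,t,z)\lep C(t,z|\bar y,r)\lep a .
\]
Symmetrically, $I(w:y|x)\lep b$. Given $(r,t)$, the key is simple conditional on $\bar x$ and conditional on $\bar y$. With Lemma~\ref{l:transcript}, this gives
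\[
I(x:y|w)\lep I(\bar x:\bar y|r,t,z)\eqp I(\bar x:\bar y|r,t)-C(z|r,t)\lep I(\bar x:\bar y|r)-|z|\eqp M-|z|.
\]
By \eqref{eq:upper} for $T=T_\kappa$, we have $(a,b,M-|z|)+s\one\in T_\kappa$ with $s=O(\log n)$. This is the required inequality.
\end{proof}

\begin{example}
Let $\kappa(a,b)=M$ when $\min\{a,b\}\ge m$, and let $\kappa(a,b)=0$ at all other points with $a<A$ and $b<B$. Then $m$ bits from each party suffice for a key of maximal length. If one party sends noticeably fewer than $m$ bits, the other must send almost all of $A$ or $B$ bits to obtain a key of more than logarithmic length. So the communication has to be shared, which is the opposite of the behavior found in~\cite{crz}.

More generally, fix $m\le\min\{A,B\}$ and any simple set $D\subset\{0,\dots,m\}$. Take the smallest admissible set containing the points $(a,m-a,0)$ for $a\in D$. Every split of $m$ bits listed in $D$ then yields a key of maximal length. A split that is far from $D$ and from the trivial protocols yields only $O(\log n)$ bits.
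\end{example}

\section{Consequences for random variables}
\label{s:shannon}

Let $T$ be an admissible set with staircase $\kappa$. The complexity of $\kappa$ plays no role in this section. Let $G$ be the graph constructed in Section~\ref{s:proof-graph}, which satisfies \eqref{eq:final-sparse}, and let $(\cX,\cY)$ be a uniformly random edge of $G$. Then $H(\cX|\cY)=A$, $H(\cY|\cX)=B$, and $I(\cX:\cY)=M$. All random variables take finitely many values. We define $\tau(\cX,\cY|\cW)$ and the \emph{tension region} $\Ten(\cX,\cY)$ as before, with Shannon's mutual information.

Let $\cW$ be jointly distributed with $(\cX,\cY)$, and let $P$ denote the joint distribution. Consider the random vector
\[
\iota:=\Big(A+\log P(x|y,w),\quad B+\log P(y|x,w),\quad\log\frac{P(x,y|w)}{P(x|w)P(y|w)}\Big),
\]
evaluated at $(x,y,w)=(\cX,\cY,\cW)$. Its expectation is $\tau(\cX,\cY|\cW)$. Each coordinate satisfies $\Ex\,2^{-\iota_i}\le1$, and therefore
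\begin{equation}\label{eq:negative}
\pr[\iota_i<-s]\le2^{-s}.
\end{equation}

\begin{lemma}\label{l:density}
For every $\cW$ and every $s\ge0$ we have $\pr[\iota+s\one\notin T]\le300\,n^7\,2^{-s}$.
\end{lemma}
\begin{proof}
Fix $a<A$, $b<B$, and a value $w$, and let $k=\kappa(a,b)$. Let $E'$ be the set of edges of positive probability given $w$ at which $\iota\le(a,b,M-k)-(s-1)\one$. Put
\[
f(x)=2^{M-k}P(x|w),\qquad h(y)=2^{M-k}P(y|w),\qquad F(x,y)=2^{M-k+s-1}P(x,y|w)\ \text{ on }E',
\]
and let $F$ vanish outside $E'$. The three inequalities defining $E'$ say that
\[
F(x,y)\le2^{a-A}h(y),\qquad F(x,y)\le2^{b-B}f(x),\qquad F(x,y)\le f(x)h(y).
\]
So $F$ is a flow for the $(a,b)$-coloring, and \eqref{eq:final-sparse} gives $2^{s-1}P(E'|w)\le21+500n^5$. Average this over $w$ and sum over the at most $n^2/4$ pairs $(a,b)$. By Lemma~\ref{l:staircase}(ii), the probability that $\iota+s\one\in\Rp^3\setminus T$ is at most $261\,n^72^{-s}$. By \eqref{eq:negative}, the probability that $\iota+s\one\notin\Rp^3$ is at most $3\cdot2^{-s}$.
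\end{proof}

We first consider secret keys obtained from a single sample of $(\cX,\cY)$.

\begin{theorem}\label{th:key-shannon}
(i) The protocol of Theorem~\ref{th:key}(i) produces a common key that is uniform on $\{0,1\}^{\kappa(a,b)}$ and independent of the transcript.

\noindent (ii) Consider any protocol with private and public coins in which Alice always sends at most $a$ bits and Bob at most $b$ bits. Let $\cT$ be its transcript, including the public coins, and let $\cZ_A,\cZ_B\in\{0,1\}^\ell$ be the outputs. Let $\cU$ be uniform on $\{0,1\}^\ell$ and independent of $\cT$. If the statistical distance between $(\cZ_A,\cZ_B,\cT)$ and $(\cU,\cU,\cT)$ is at most $1-\eta$, where $\eta>0$, then
\[
\ell\le\kappa(a+s,\ b+s)+s\qquad\text{for some }s=O(\log(n/\eta)).
\]
\end{theorem}
\begin{proof}
Part~(i) holds because the same number of edges leads to each triple $(\mu,\nu,z)$.

For (ii), let $\cW=(\cT,\cZ_A,\cZ_B)$ and $K=16/\eta$. We use an idea of Tyagi and Watanabe~\cite{tw} and compare $P$ with the distribution $P'$ obtained by running the protocol on independent uniform inputs from $L$ and $R$. On edges, $P(x,y,w)=2^MP'(x,y,w)$. Under $P'$, the inputs and private coins of the two parties remain independent given the transcript. Hence, for $w=(t,z_A,z_B)$,
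\begin{equation}\label{eq:ratio}
2^{\iota_3}=2^M\cdot\frac{P'(x|w)}{P(x|w)}\cdot\frac{P'(y|w)}{P(y|w)}\cdot\frac{P'(t)}{P(t)}\cdot\frac{P'(z_A|t)\,P'(z_B|t)}{P(z_A,z_B|t)} .
\end{equation}
Consider the event that $z_A=z_B$ and both $P'(z_A|t)$ and $P'(z_B|t)$ are at most $K2^{-\ell}$. For the triple $(\cU,\cU,\cT)$ it has probability at least $1-2/K$. So under $P$ it has probability at least $\eta-2/K$. We remove from it six events, each of probability at most $1/K$.
\begin{itemize}
\item Each of the first three ratios in \eqref{eq:ratio} has expectation at most $1$. We remove the three events that these ratios exceed $K$.
\item We remove the event that $z_A=z_B$ and $P(z_A,z_B|t)<2^{-\ell}/K$.
\item We remove the event that $z_A=z_B$ and $\iota_1>a+\log K$, and the symmetric event for $\iota_2$. To bound the first one, fix $y$, Bob's coins, and the public coins. Then $\cX$ is uniform on $2^A$ values. There are at most $2^a$ possible transcripts, and each of them determines $z_B$. So at most $2^a$ values of $w$ have $z_A=z_B$. For each of them, at most $2^{A-a}/K$ values of $x$ satisfy $P(x|y,w)>K2^{a-A}$.
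\end{itemize}
The remaining event has probability at least $\eta-8/K=\eta/2$, and on it $\iota\le(a,b,M-\ell)+6\log K\cdot\one$. By Lemma~\ref{l:density}, some outcome in this event satisfies $\iota+O(\log(n/\eta))\cdot\one\in T$. The claim now follows from Lemma~\ref{l:staircase}(i).
\end{proof}

Next we classify the regions themselves. In part~(ii) below, $A,B,M$ are arbitrary nonnegative reals.

\begin{theorem}\label{th:shannon}
(i) For a random edge $(\cX,\cY)$ of $G$ we have $\Ten(\cX,\cY)\approx_{\log n}\mathrm{conv}(T)$.

\noindent (ii) For a closed set $T\subset\Rp^3$, the following conditions are equivalent.
\begin{itemize}
\item The set $T$ is convex and admissible for $(A,B,M)$.
\item There are pairs $(\cX_m,\cY_m)$ such that $\big(H(\cX_m|\cY_m),\,H(\cY_m|\cX_m),\,I(\cX_m:\cY_m)\big)\to(A,B,M)$ and $\Ten(\cX_m,\cY_m)\to T$ in the Hausdorff distance.
\end{itemize}
\end{theorem}
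\begin{proof}
(i) The variable $\cW=(\mu,\nu,z)$ from Theorem~\ref{th:graph}(i) has tension exactly $(a,b,M-\kappa(a,b))$. Tension regions are convex by time sharing \cite{pp}. Hence $\mathrm{conv}(T)+\one\subset\mathrm{conv}(T_\kappa)\subset\Ten(\cX,\cY)$.

Conversely, take any $\cW$ and let $s=\log(300n^8)$. Let $\iota^+$ be the coordinatewise positive part of $\iota$. By \eqref{eq:negative}, $\Ex\iota^+\le\Ex\iota+2\cdot\one$. Let $\chi$ be the indicator of the event $\iota+s\one\notin T$. By Lemma~\ref{l:density}, $\Ex\chi\le1/n$. The random vector $\iota^++s\one+\chi\cdot(0,0,M)$ always belongs to $T$. Its expectation belongs to $\mathrm{conv}(T)$ and is at most $\tau(\cX,\cY|\cW)+(s+3)\one$. Since $\mathrm{conv}(T)$ is upward closed, (i) follows.

(ii) Every tension region is convex, upward closed, and contains its three trivial points. These properties pass to the limit.

Now let $T$ be convex and admissible. The set $mT$ is admissible for the integers $\lfloor mA\rfloor+1$, $\lfloor mB\rfloor+1$, $\lfloor mM\rfloor+1$. By (i), there is a pair $(\cX,\cY)$ with these entropies and with $\Ten(\cX,\cY)\approx_{\log m}mT$. We scale it down by the usual dilution. Let $\mathcal J$ be an independent bit that equals $1$ with probability $1/m$. Let $(\cX_m,\cY_m)$ be $(\cX,\cY)$ if $\mathcal J=1$ and $(\bot,\bot)$ otherwise. The bit $\mathcal J$ is a function of $\cX_m$ and a function of $\cY_m$. Therefore, for every $\cW$,
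\[
\tau(\cX_m,\cY_m|\cW)=\frac1m\,\tau(\cX,\cY|\cW,\mathcal J=1)+\big(0,0,H(\mathcal J|\cW)\big).
\]
Every extension of $(\cX,\cY)$ can occur conditional on $\mathcal J=1$, and $H(\mathcal J)=O(\frac{\log m}m)$. Hence $\Ten(\cX_m,\cY_m)$ is within $O(\frac{\log m}m)$ of $T$. The three entropies converge for the same reason.
\end{proof}

\begin{remark}[Gray--Wyner regions]
By \cite{gw}, the Gray--Wyner rate region of a source is the upward closure of the vectors $(I(\cX,\cY:\cW),H(\cX|\cW),H(\cY|\cW))$. The map $\Lambda$ sends this vector exactly to $\tau(\cX,\cY|\cW)$. The operations in the proof of Lemma~\ref{l:moving}(i) apply to codes as well as to descriptions. So the rate region equals $\GW[\Ten(\cX,\cY)]$. By Theorem~\ref{th:shannon}(ii), the Gray--Wyner regions of finite sources form a dense subfamily of the sets $\GW[T]$ with $T$ convex and admissible.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{l:adjust}}
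\label{a:adjust}

We use Muchnik's theorem \cite{muchnik-codes} in the following form. For all strings $u,v_1,v_2$ of length $\mathrm{poly}(n)$, there is a \emph{fingerprint} $q$ such that
\[
|q|\lep\max\{C(u|v_1),C(u|v_2)\},\qquad C(q|u)\eqp0,\qquad C(u|q,v_1)\eqp C(u|q,v_2)\eqp0.
\]
Prefixes of fingerprints are used in a similar way in \cite{topological}. All relations below hold up to $O(\delta)$.

\begin{proof}
Let $\tau=\tau(x,y|w)$ and $d=C(w|x,y)$. Take a fingerprint of $x$ for the condition $(y,w)$. It has length $C(x|y,w)=A-\tau_1$ and is incompressible given $(y,w)$. The same is therefore true of its prefixes, with their respective lengths. Append to $w$ the prefix of length $a-\tau_1$. This decreases both $C(x|y,w)$ and $C(x|w)$ by $a-\tau_1$, and it does not change $C(y|x,w)$. So the tension becomes $(a,\tau_2,\tau_3)$. Do the same with $y$. We obtain a string $w_1$ with tension $(a,b,\tau_3)$ and with $C(w_1|x,y)=d$.

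We have $C(w_1|y)=a+d$ and $C(w_1|x)=b+d$. Let $q$ be a fingerprint of $w_1$ for the conditions $x$ and $y$, so that $|q|\le\max\{a,b\}+d$. Let $w'$ consist of $q$ and a prefix of $w_1$. The strings $w'$ and $w_1$ determine each other given $x$, and also given $y$. So the first two coordinates of $\tau(x,y|w')$ are $a$ and $b$, and $C(w'|x,y)=d$. By \eqref{eq:cw}, the third coordinate is $a+b+M+d-C(w')$. For the empty prefix it is at least $M+\min\{a,b\}\ge c$. For the full prefix it equals $\tau_3\le c$. One more bit of the prefix changes it by $O(1)$, so some prefix gives the value $c$.
\end{proof}

\section{Proof of Lemma~\ref{l:rounding}}
\label{a:rounding}

\begin{proof}
Let $f,h$ be arbitrary weights and let $F$ be a maximum flow. Write $F(x,y)=\pi(x,y)f(x)h(y)$ with $0\le\pi\le1$, where $\pi(x,y)=0$ if $f(x)h(y)=0$. Round each weight independently to one of the two nearest multiples of $\eps^2$, preserving its expectation. Call the results $\tilde f$ and $\tilde h$. Then $\mathrm{Var}\,\tilde h(y)\le\eps^2h(y)$, and similarly for $\tilde f$. Put $\tilde F(x,y)=\pi(x,y)\tilde f(x)\tilde h(y)$, so that $\Ex\|\tilde F\|=\|F\|$.

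Consider a fan with center $x\in L$. The sum of $\tilde F$ over it is $\tilde f(x)D$, where $D=\sum_y\pi(x,y)\tilde h(y)$ and the sum runs over the edges of the fan. Since $F$ is a flow, $\Ex D\le1$. Also $\mathrm{Var}\,D\le\eps^2\,\Ex D$. Using the inequality $\max\{0,u-\eps\}\le u^2/(4\eps)$ for $u=D-\Ex D$, we get
\[
\Ex\max\{0,D-1-\eps\}\le\frac{\mathrm{Var}\,D}{4\eps}\le\frac\eps4\,\Ex D.
\]
Call $\tilde f(x)\max\{0,D-1-\eps\}$ the \emph{overflow} of the fan. Since $\tilde f(x)$ and $D$ are independent, the expected overflow is at most $\eps/4$ times the sum of $F$ over the fan. The same holds for fans centered on the right. So the expected total overflow is at most $\eps\|F\|/2$.

Decrease $\tilde F$, one fan after another, until its sum over each fan is at most $1+\eps$ times the rounded weight of the center. The total decrease is at most the total overflow. After division by $1+\eps$ we have a flow for $(\tilde f,\tilde h)$. Therefore
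\[
\Ex\,\Phi_G(\tilde f,\tilde h)\ge\frac{1-\eps/2}{1+\eps}\,\|F\|\ge\frac{\Phi_G(f,h)}{(1+\eps)^2}.
\]
On the other hand, $\tilde f$ and $\tilde h$ are discrete, independent, and unbiased. By the hypothesis, the left-hand side is at most $\rho\|f\|\|h\|+\Delta(\|f\|+\|h\|)$.
\end{proof}

\end{document}
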